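\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Nonradial Instability of Thin-Shell Gravastars and Wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the exponentially growing polar modes of a static spherical
fluid shell in general relativity. The linearized equations are reduced
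to a symmetric $3\times3$ matrix pencil in which gravitational radiation
acts as a damping. We prove that a gravastar or a hollow shell with
positive surface density has a growing mode for every multipole
$\ell\geq2$, whatever its compactness, equation of state and viscosity.
We also prove that thin-shell wormholes and gravastars with negative
surface density, which pass the known short-wavelength stability test,
are unstable for every $\ell\geq2$. Here countably many sound speeds may
have to be excluded, but none if there is bulk viscosity. Finally, we
give a shell with anti-de Sitter core that has no such growing modes.
\end{abstract}

\maketitle

\section{Introduction}

Compact objects without a horizon are the alternatives against which
observations of black holes are tested \cite{CP}. The simplest ones are
obtained by gluing two exact solutions of the Einstein equations along a
thin shell of matter. A de Sitter ball inside a Schwarzschild exterior
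gives a gravastar \cite{MM,VW}, two Schwarzschild exteriors give a
wormhole \cite{Visser,PV}, and anti-de Sitter interiors have been
proposed in string theory \cite{DDG}. The shell can be placed arbitrarily
close to the Schwarzschild radius, and for this reason these models are
widely used to predict ringdown signals and echoes \cite{PBCCN,CFP}. Such
predictions presuppose that the object is stable.

We consider a timelike shell $\Sigma$ governed by the junction conditions
of Israel \cite{Israel},
\begin{equation}\label{eq:israel}
[\g_\Sigma]=0,\qquad 8\pi S=[\tr\K]\,\g_\Sigma-[\K],
\end{equation}
where $\g_\Sigma$ is the induced metric, $\K$ is the extrinsic curvature
and $[F]=F_+-F_-$ is the jump across $\Sigma$. The shell is made of a
fluid with velocity $U$, shear tensor $\varsigma$, surface energy density
$\sigma$ and pressure $p=p(\sigma)$:
\begin{equation}\label{eq:fluid}
S=\sigma\,U\otimes U+\Big(p-\frac{\beta}{8\pi}\operatorname{div}U\Big)
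(\g_\Sigma+U\otimes U)-\frac{\alpha}{8\pi}\,\varsigma .
\end{equation}
The constants $\alpha,\beta\geq0$ measure the shear and the bulk
viscosity, and $\alpha=\beta=0$ is the usual perfect fluid. The
linearized problem sees the equation of state only through the squared
sound speed $c=dp/d\sigma$, which we allow to be any real number.

Radial perturbations lead to an ordinary differential equation, and both
gravastars and wormholes are radially stable for suitable $c$
\cite{VW,PV}. Nonradial perturbations couple the shell to gravitational
waves and are less well understood. They were computed in \cite{PBCCN}
for gravastars with $\sigma=0$. Yang, Bonga and Pan \cite{YBP} showed by
an eikonal analysis that a shell warps at large multipoles $\ell$ when
$p/\sigma>0$. This covers gravastars with $\sigma>0$. Wormholes and
gravastars with $\sigma<0$ have $p/\sigma<0$ and are free from that
instability. At small $\ell$ the restoring effect of self-gravity is
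comparable to the warping force, and the eikonal argument gives no
information. Pitre, Schneider and Poisson \cite{PSP} studied this range
numerically for a shell with flat interior. They found a growing mode for
all the values of $\ell\geq2$, of the compactness and of the adiabatic
index that they sampled, and they confirmed it analytically for small
compactness. Macedo and Pani \cite{MP} returned to the gravastar with
$\sigma=0$ and found numerically a window of values of $c$ without
growing modes. They left open the case $\sigma\neq0$, as well as an
oscillatory instability reported in \cite{PBCCN}. For anti-de Sitter
interiors, stability has been examined through the sign of the tidal Love
numbers \cite{CTZ}. We know of no proof that covers all multipoles and
all compactnesses in any of these models.

In this paper we determine the number of growing modes exactly. For every
gravastar, including the shell with flat interior, for every wormhole
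with $\sigma+p\neq0$, and for every $\ell\geq2$, there is a critical
value $c_\ell$ such that the number of growing polar modes with a given
spherical harmonic of degree $\ell$ is
\begin{equation}\label{eq:main}
1+\one{(\sigma+p)(c-c_\ell)<0}+\one{\sigma<0}+\one{\sigma+p<0}.
\end{equation}
This holds for all $c$ if $\sigma>0$ or $\beta>0$, and for all $c$
outside a countable set if $\sigma<0$ and $\beta=0$; see
Theorems~\ref{thm:grav} and~\ref{thm:worm}. In particular, we prove the
instability found in \cite{PSP} and extend it to de Sitter interiors, and
we show that the wormholes and gravastars which pass the test of
\cite{YBP} are nevertheless unstable. For wormholes with equal masses the
instability holds with no exception at all. In the remaining case
$\sigma=\beta=0$ we identify both ends of the window of \cite{MP} and
exclude oscillatory growth. The window disappears as soon as $\sigma>0$
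or $\beta>0$.

The proof compares the dynamical problem with a static one. We write
\eqref{eq:israel} as a damped mechanical system with three degrees of
freedom and show that its growing modes are counted by the negative
directions of its stiffness and of its inertia. For constant damping this
is a theorem of Kelvin--Tait--Chetaev type \cite{Wimmer,Shkalikov}. We
use the method of continuation in the damping, with a separate study of
the undamped imaginary eigenvalues, which is applied to a degenerate
quadratic pencil in \cite{ABCB}. Our damping depends on the frequency and
has poles on the imaginary axis, and our inertia is singular and may be
indefinite. That radiation can destabilize modes of negative energy is
known from other settings \cite{FS,HBW}. The other ingredient is an
estimate showing that the stiffness always has a negative direction. All
our statements concern polar modes of the linearized equations. We do not
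treat axial perturbations, shells of finite thickness or the nonlinear
evolution.

Section~\ref{sec:models} describes the static solutions and the
perturbations of the two vacuum regions. In Section~\ref{sec:linear} we
derive the matrix pencil and count its zeros. We apply the count to
gravastars and to anti-de Sitter cores in Section~\ref{sec:grav}, where
we also compare it with published numerical values, and to wormholes in
Section~\ref{sec:worm}.

\section{Thin-shell models}\label{sec:models}

\subsection{Gravastars and wormholes: static solutions}
We use geometric units in which the static shell has area radius $1$. On
each side of it the metric is
\[
\g=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad
f=1-\frac{2m}{r}-\frac{\Lambda r^2}{3}.
\]
We omit the label $\pm$ in formulas that hold on both sides.

\begin{definition}
An \emph{end} is the region $r\geq1$ with $\Lambda=0$ and $0<m<1/2$. A
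\emph{core} is the region $r\leq1$ with $m=0$ and $\Lambda<3$. The side
$+$ is always an end. The solution is a \emph{gravastar} if the side $-$
is a core with $\Lambda\geq0$, an \emph{anti-de Sitter shell} if it is a
core with $\Lambda<0$, and a \emph{wormhole} if it is an end.
\end{definition}

Let $\mathbf n$ be the unit normal pointing from $-$ to $+$, and let
$N=\mathbf n(r)$ at the shell. Then $N^2=f(1)$, and $N$ is negative only
on the side $-$ of a wormhole. The principal curvatures of $\Sigma$ are
$a,N,N$, where
\[
a=\frac{f'(1)}{2N},\qquad b:=a-N=\frac{3m-1}{N}.
\]
Conditions \eqref{eq:israel} give
\begin{equation}\label{eq:static}
4\pi\sigma=-[N],\qquad B:=8\pi(\sigma+p)=[b].
\end{equation}
For a gravastar $B=a_+-N_++1/N_->0$, and $\sigma$ can have either sign.
For a wormhole $\sigma<0$. Unless we say otherwise we assume $B\neq0$, so
that the fluid has nonzero inertia along the shell.

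\subsection{Gravastars and wormholes: vacuum perturbations}
Fix a spherical harmonic $Y$ of degree $\ell\geq2$ and put
\[
L=\ell(\ell+1),\qquad n=\frac L2-1,\qquad \theta(r)=\frac{nr}{nr+3m}.
\]
Let $\tau=|N|t$ be the proper time of the shell. In the Regge--Wheeler
gauge \cite{RW}, which is completely fixed for $\ell\geq2$, a polar
perturbation with rate $\lambda\neq0$ is
\[
\delta\g=\Big(fH\,dt^2+\frac{2|N|\lambda W}{f}\,dt\,dr+\frac Hf\,dr^2
+r^2K\,d\Omega^2\Big)e^{\lambda\tau}Y .
\]
We use the reduction of Zerilli \cite{Zerilli}; see \cite{KI,PBCCN} for
$\Lambda\neq0$. Written as a first order system, it says that the
solutions of the linearized Einstein equations are
\begin{equation}\label{eq:recon}
K=J+\frac{L}{2r}Z,\qquad W=rK-\frac{nZ}{\theta},\qquad
H=\theta K+\frac rf\Big(N^2\lambda^2Z-\frac{f'}{2}J\Big),
\end{equation}
where $Z$ is the Zerilli function and
\begin{equation}\label{eq:zerilli}
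f\theta\Big(\frac Z\theta\Big)'=J,\qquad
\frac f\theta\,(\theta J)'=\Big(N^2\lambda^2+\frac{Lf\theta}{r^2}\Big)Z .
\end{equation}
We shall also need two of the field equations in their original form,
\begin{equation}\label{eq:field}
K'=\Big(\frac{f'}{2f}-\frac1r\Big)K+\frac Hr+\frac{LW}{2r^2f},\qquad
H'=K'-\frac{f'}{f}H+\frac{N^2\lambda^2}{f^2}W .
\end{equation}

\begin{definition}
Let $\HH=\{\lambda\in\C:\Re\lambda>0\}$. A \emph{growing mode} is a
solution of the linearized Einstein equations and of the linearization of
\eqref{eq:israel}--\eqref{eq:fluid}, of the above form and not pure
gauge, with $\lambda\in\HH$, such that $Z=O(r^{\ell+1})$ at the center of
a core and $Z$ decays exponentially in each end.
\end{definition}

On each side we introduce $x=|N\int_1^rdr/f|$, which vanishes at the
shell. Then \eqref{eq:zerilli} becomes
\begin{equation}\label{eq:xform}
I=\theta\Big(\frac Z\theta\Big)_x,\qquad
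(\theta I)_x=\theta(\lambda^2+V)Z,\qquad V=\frac{Lf\theta}{N^2r^2}>0,
\end{equation}
with $J_\pm=\pm N_\pm I_\pm$. In a core, the regular solution
$Z\sim r^{\ell+1}$ is an entire function of $\lambda$. In an end, the
equation has the form $Z_{xx}=(\lambda^2+L(1+x)^{-2}+V_1)Z$ with
$\int_0^\infty(1+x)|V_1|\,dx<\infty$, and we use the standard properties
of its Jost solution \cite[Chapter 12]{Newton}. After multiplication by
$\lambda^\ell$, this solution and its derivative are holomorphic in $\HH$
and continuous in $\overline\HH$. It is asymptotic, together with its
derivative, to a nonzero multiple of $e^{-\lambda x}$ if $\lambda\neq0$
and of $x^{-\ell}$ if $\lambda=0$, and it is bounded uniformly in
$x\geq0$ and $|\lambda|\leq1$. We call \emph{admissible} the multiples of
the regular solution in a core and of the Jost solution in an end.

For $\lambda\in\HH\cup\{0\}$, an admissible solution satisfies
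\begin{equation}\label{eq:green}
-I\overline Z\,\big|_{x=0}=\int\big(|I|^2+(V+\lambda^2)|Z|^2\big)\,dx .
\end{equation}
Since $\lambda^2\notin(-\infty,0)$, the right hand side vanishes only if
$Z\equiv0$. Hence there is a unique admissible solution $Z_\lambda$ with
value $1$ at the shell, and we define
\[
g(\lambda)=-I_\lambda\big|_{x=0},\qquad
\gamma(\lambda)=\frac{g(\lambda)-g(0)}{\lambda}.
\]
Both functions are holomorphic in $\HH$ and real for real $\lambda$, and
$g(0)>0$. From now on $\kappa=\Re\lambda$.

\begin{lemma}\label{lem:gamma}
On each side the following hold.
\begin{enumerate}
\item[(i)] $g'>0$ on $(0,\infty)$, and
$\Im g=\Im(\lambda^2)\int|Z_\lambda|^2dx$ in $\HH$.
\item[(ii)] $\Re\gamma>0$ in $\HH$, and $\gamma=O(|\lambda|)$ as
$\lambda\to0$ in $\HH$.
\item[(iii)] $1+|\gamma|^2\leq C(1+\kappa^{-1})\Re\gamma$ for
$\lambda\in\HH$ with $|\lambda|$ large.
\item[(iv)] In an end, $\gamma$ extends continuously to
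$i\R\setminus\{0\}$, and $\Re\gamma>0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $(I_\lambda Z_{\lambda'}-I_{\lambda'}Z_\lambda)_x$ gives
\[
g(\lambda)-g(\lambda')=(\lambda^2-\lambda'^2)\int Z_\lambda Z_{\lambda'}\,dx .
\]
This and \eqref{eq:green} prove (i). With $\lambda'=0$ we also get
$\gamma=O(|\lambda|)$, because $Z_\lambda$ is uniformly bounded for small
$\lambda$ and $Z_0$ is integrable for $\ell\geq2$. Next, let
$\mathcal E=|I_\lambda|^2+|\lambda|^2|Z_\lambda|^2$. By \eqref{eq:green},
\begin{equation}\label{eq:regamma}
\Re\gamma=\frac{\kappa}{|\lambda|^2}
\Big(\int\big(\mathcal E+V|Z_\lambda|^2\big)\,dx-g(0)\Big).
\end{equation}
The static solution minimizes $\int(|I|^2+V|Z|^2)\,dx$ among functions
with value $1$ at the shell, and the minimum is $g(0)$. This completes
(ii).

On a fixed interval $[0,x_0]$ and for $|\lambda|\geq1$, system
\eqref{eq:xform} gives
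$\mathcal E_x=4\kappa\Re(\lambda Z_\lambda\overline{I_\lambda})+O(\mathcal E)$.
Thus $|\mathcal E_x|\leq C(1+\kappa)\mathcal E$, and
\[
\int_0^{x_0}\mathcal E\,dx\geq\frac{|\lambda|^2+|g|^2}{C(1+\kappa)} .
\]
For large $|\lambda|$ this dominates $g(0)$ in \eqref{eq:regamma}, and
(iii) follows from $\gamma=g/\lambda+O(|\lambda|^{-1})$.

Finally, let $\lambda=i\omega\neq0$ and $Z\sim Z_\infty e^{-i\omega x}$
with $Z_\infty\neq0$. The quantity $\Im(I\overline Z)$ is constant and
equal to $-\omega|Z_\infty|^2$. So $Z$ does not vanish at the shell, and
after normalization $\Re\gamma(i\omega)=|Z_\infty|^2>0$.
\end{proof}

The static value $g(0)$ in an end has to be estimated rather precisely
for the lowest multipoles.

\begin{lemma}\label{lem:static}
In an end, $h=|N|g(0)$ satisfies $\ell N^2\leq h\leq\ell$. If $\ell=2$ or
$\ell=3$, then
\[
h\leq\ell-(\ell-\tfrac12)(1-|N|).
\]
\end{lemma}

\begin{proof}
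For the admissible static solution put $h(r)=-rJ/Z$, so that $h=h(1)$.
Identity \eqref{eq:green} on $[r,\infty)$ shows that $Z$ has no zeros and
that $h(r)>0$. By \eqref{eq:zerilli},
\[
rh'=\mathcal R(h):=\frac{h^2}{f}+h-L+(1-\theta)(L-2h),\qquad h(\infty)=\ell .
\]
Suppose that $\bar h(\infty)=\ell$ and $r\bar h'\leq\mathcal R(\bar h)$.
Then $v=h-\bar h$ satisfies $rv'\geq\{(h+\bar h)/f+2\theta-1\}v$, and the
coefficient tends to $2\ell+1$. If $v$ were positive somewhere, it would
stay positive and could not tend to zero. Hence $h\leq\bar h$. The same
argument applies with the inequalities reversed.

We have $\mathcal R(\ell)\geq0$, so $h\leq\ell$. Since $1-\theta\leq1-f$,
we have $\mathcal R(\ell f)\leq0\leq r(\ell f)'$, so $h\geq\ell f$. For
the last bound let $s=\sqrt f$, $\eta=(1-s)/(2s)$ and
\[
\bar h=\ell-(\ell-\tfrac12)(1-s)=s(\ell+\eta).
\]
Then $r\bar h'=(\ell-\frac12)\eta(1+s)$, $L-2\bar h\geq\ell(\ell-1)$ and
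$1-\theta\geq3(1-s^2)/(L+1)$. Therefore
\[
\mathcal R(\bar h)-r\bar h'\geq\eta\Big\{\ell+\frac12
-3\Big(\ell-\frac12\Big)s+\frac{6\ell(\ell-1)}{L+1}\,s(1+s)\Big\}.
\]
The expression in braces is $(24s^2-39s+35)/14$ for $\ell=2$ and
$(72s^2-123s+91)/26$ for $\ell=3$. Both polynomials have negative
discriminant.
\end{proof}

\section{Linear stability analysis for thin shells}\label{sec:linear}

\subsection{The junction conditions as a matrix pencil}
In this subsection all functions are evaluated at $r=1$, and the factor
$e^{\lambda\tau}Y$ is understood in scalar perturbations. On each side we
set
\[
\nu=n+3m=\frac L2+Nb,\qquad \mu=\frac\nu N,\qquad A=\frac{La}{2N},\qquad
z=\frac Z2,\qquad k=\frac K2,
\]
and we put $X=\frac L2[1/N]$. By \eqref{eq:static} and \eqref{eq:recon},
for admissible solutions,
\begin{equation}\label{eq:k}
[\mu]=X+B,\qquad k_\pm=\Big(\frac L2\mp N_\pm g_\pm(\lambda)\Big)z_\pm .
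\end{equation}

We impose the Regge--Wheeler gauge separately on the two sides, and
describe the shell on each side by its proper displacement $\zeta_\pm$
along $\mathbf n$. The induced metric is
\begin{equation}\label{eq:induced}
-(1+2\phi)\,d\tau^2+(1+Ly)\,d\Omega^2,\qquad
\phi=a\zeta-\frac H2,\qquad \frac L2\,y=N\zeta+k .
\end{equation}
For $\ell\geq2$, a nonzero polar reparametrization of $\Sigma$ would
create a mixed term or a trace-free angular term in this metric. Hence
the first condition in \eqref{eq:israel} says exactly that $\phi$ and $y$
are the same on both sides.

To compute $\K$, we foliate by the background proper distance $\rho$ from
the shell. The lapse is $1+H/2$ and the shift is the one-form
$\mathbf b=\lambda WN^{-1}d\tau$. If $\g_\rho$ is the metric of the
leaves, then to first order the graph $\rho=\zeta$ has extrinsic
curvature
\[
\K=(2+H)^{-1}\big(\partial_\rho\g_\rho-\mathcal L_{\mathbf b}\g_\rho\big)
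\big|_{\rho=\zeta}-\nabla^2\zeta .
\]
The $\rho$-derivatives of the background principal curvatures are
$N^2-1-a^2$ and $Nb$. With angular indices $i,j$ and
\[
u=\zeta+\frac{W}{2N}=\frac{L}{2N}\,y-\mu z,
\]
we find that $\delta\K_{\tau i}=-\lambda u\,e^{\lambda\tau}\partial_iY$,
that the trace-free part of $\delta\K^i_j$ is that of
$-\zeta e^{\lambda\tau}\nabla^i\nabla_jY$, and that
\begin{align*}
\delta\K^i_i&=N(K'-H)+(2Nb+L)\zeta,\\
\delta\K^\tau_\tau&=-\tfrac12(aH+NH')+\lambda^2(\zeta+W/N)+(N^2-1-a^2)\zeta .
\end{align*}
By \eqref{eq:field} and \eqref{eq:induced}, these two expressions reduce
to
\[
\delta\K^i_i=L(by+u),\qquad
\delta\K^\tau_\tau+\tfrac12\delta\K^i_i=\lambda^2u-b\phi+n\zeta .
\]

Write the angular velocity of the fluid as
$\lambda\xi e^{\lambda\tau}\nabla Y$, so that
$\operatorname{div}U=\lambda L(y-\xi)$. The four polar components of the
second condition in \eqref{eq:israel} are
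\begin{gather*}
[u]=-B\xi,\qquad [\zeta]=-\alpha\lambda\xi,\qquad
8\pi\,\delta\sigma=-LB(y-\xi),\\
\lambda^2[u]-B\phi+n[\zeta]=-L(cB+\beta\lambda)(y-\xi).
\end{gather*}
The third one determines $\delta\sigma$. We eliminate $\zeta$ by
\eqref{eq:induced} and $H$ by \eqref{eq:recon}. The full set of junction
conditions becomes
\begin{align}
Xy+B\xi-[\mu z]&=0,\label{eq:J1}\\
\phi+\lambda^2z_\pm+\frac{n}{\nu_\pm}k_\pm-A_\pm(y-z_\pm)&=0,\label{eq:J2}\\
Xy-[k/N]+\alpha\lambda\xi&=0,\label{eq:J3}\\
B(\phi+\lambda^2\xi)+n\alpha\lambda\xi-L(cB+\beta\lambda)(y-\xi)&=0.\label{eq:J4}
\end{align}

Let $E$ be the three-dimensional space of vectors
$q=(z_+,z_-,y,\xi)\in\C^4$ satisfying \eqref{eq:J1}. By \eqref{eq:k} it
contains $\e=(1,1,1,1)$. We define on $E$ the forms
\begin{align}
T(q)&=X|y|^2+B|\xi|^2-\big[\mu|z|^2\big],\notag\\
D(q)&=n\alpha|\xi|^2+L\beta|y-\xi|^2,\qquad P_\pm(q)=n|z_\pm|^2,\notag\\
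M(q)&=\Big[\frac{nL}{2N}\big(|y|^2-|z|^2\big)-\mu A|y-z|^2\Big]
+n\sum_\pm g_\pm(0)|z_\pm|^2+cLB|y-\xi|^2 .\label{eq:M}
\end{align}
We identify them with real symmetric matrices in a real orthonormal basis
of $E$, and set
\begin{equation}\label{eq:pencil}
Q(\lambda)=\lambda^2T+\lambda\Gamma(\lambda)+M,\qquad
\Gamma=D+\gamma_+P_++\gamma_-P_- .
\end{equation}
Thus $T$ is the inertia, $M$ is the static stiffness, and $\Gamma$
collects viscosity and radiation.

\begin{lemma}\label{lem:pencil}
For $\lambda\in\HH$, the growing modes with rate $\lambda$ correspond
one-to-one to the nonzero vectors of $\ker Q(\lambda)$.
\end{lemma}

\begin{proof}
The same formulas define a symmetric $4\times4$ matrix
$\widehat Q(\lambda)$. For $q\in E$, the equation $Q(\lambda)q=0$ means
that, for some Lagrange multiplier $\phi$,
\[
\widehat Q(\lambda)q+\phi\,(-\mu_+,\mu_-,X,B)=0 .
\]
By \eqref{eq:k}, the $z_\pm$ components of the left hand side are
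$\mp\mu_\pm$ times the left hand side of \eqref{eq:J2}. The $\xi$
component is that of \eqref{eq:J4}. By \eqref{eq:k} and \eqref{eq:J1},
the sum of the four components is $n$ times that of \eqref{eq:J3}. So the
equation is equivalent to \eqref{eq:J2}--\eqref{eq:J4}. The vector $q$
determines $Z_\pm$, $\zeta_\pm$ and the fluid variables, and no gauge
freedom is left.
\end{proof}

Accordingly, the \emph{number of growing modes} will be the number of
zeros of $\det Q$ in $\HH$, counted with multiplicity. We write $\ind$
for the number of negative eigenvalues of a symmetric matrix.

\begin{lemma}\label{lem:inertia}
We have $\ind T=\one{\sigma<0}+\one{B<0}$. If $\sigma\neq0$ or $\beta>0$,
then
\begin{equation}\label{eq:N}
\ker T\cap\ker D\cap\ker P_+\cap\ker P_-=\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
With a core, $\mu_\pm>0$ and $X$ has the sign of $\sigma$. For a
wormhole, $\mu_-<0<\mu_+$ and $X>0$. Suppose $\sigma\neq0$. The diagonal
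form on $\C^4$ with weights $(-\mu_+,\mu_-,X,B)$ is nondegenerate, $\e$
is a null vector for it, and $E$ is the orthogonal space of $\e$ with
respect to it. Hence $\ker T=\C\e$, and $\ind T$ is one less than the
number of negative weights. Both claims follow.

If $\sigma=0$, the solution is a gravastar, $X=0$, and on $E$ we have
$T(q)=\mu_-|z_--z_+|^2+B|\xi-z_+|^2\geq0$. Moreover $z_\pm=0$ forces
$\xi=0$, and then $D(q)=0$ forces $y=0$ if $\beta>0$.
\end{proof}

\subsection{Counting the growing modes}
The next two lemmas apply to any pencil of the form \eqref{eq:pencil}, of
any size, with real symmetric $T$ and $M$, real $D,P_\pm\geq0$, and
$\gamma_\pm$ as in Lemma~\ref{lem:gamma}. We begin with nonnegative
inertia.

\begin{lemma}\label{lem:definite}
Assume \eqref{eq:N} and $T\geq0$. Then $\det Q$ has exactly $\ind M$
zeros in $\HH$, and all of them are real.
\end{lemma}

\begin{proof}
The matrix $G=T+D+P_++P_-$ is positive definite. By
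Lemma~\ref{lem:gamma}(i),
\[
\Im\big(q^*Q(\lambda)q\big)=\Im\lambda\,\Big(2\kappa T(q)+D(q)
+2\kappa\sum_\pm P_\pm(q)\int|Z_{\lambda,\pm}|^2dx\Big),
\]
so all zeros in $\HH$ are real. On $(0,\infty)$ the derivative
$Q'=2\lambda T+D+\sum g_\pm'P_\pm$ is positive definite. We have
$Q(\lambda)\to M$ as $\lambda\to0$, and
$Q(\lambda)\geq M+C^{-1}\lambda G$ for large $\lambda$ by
Lemma~\ref{lem:gamma}(iii). Hence the eigenvalues of $Q(\lambda)$
increase strictly from those of $M$ to $+\infty$, and exactly $\ind M$ of
them cross zero. Since $Q'>0$, the order of each zero of $\det Q$ is the
dimension of the kernel.
\end{proof}

If $T$ is indefinite, the rates need not be real, and we must take into
account oscillations that neither radiate nor dissipate.

\begin{definition}
A vector $q\neq0$ is \emph{silent} if $Dq=0$, if $P_\pm q=0$ for each
side that is an end, and if $Q(\lambda_j)q_j\to0$ for some $q_j\to q$ and
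some $\lambda_j\in\HH$ with $\lambda_j\to i\omega\in i\R\setminus\{0\}$.
\end{definition}

\begin{lemma}\label{lem:index}
Assume \eqref{eq:N}, that $\ker M\cap\ker D=\{0\}$, and that there are no
silent vectors. Then $\det Q$ has exactly $\ind M+\ind T$ zeros in $\HH$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $M+\varepsilon s\,\Id$ is invertible and
has the same index as $M$ for $0<s\leq1$. Choose a continuous path of
real rotations $O_s$, equal to $\Id$ for $s\leq1/2$, such that
$O_1^TMO_1$ commutes with $T$. For $0\leq s\leq1$ put
\[
M_s=O_s^T(M+\varepsilon s\,\Id)O_s,\qquad
\Gamma_s=(1-s)\Gamma+s\,\Id,\qquad
Q_s=\lambda^2T+\lambda\Gamma_s+M_s .
\]
Then $Q_0=Q$, and $\det Q_1$ is a product of factors
$T_i\lambda^2+\lambda+M_i$, where $T_i$ and $M_i\neq0$ are the
eigenvalues of $T$ and of $O_1^T(M+\varepsilon\,\Id)O_1$. Such a factor
has $\one{T_i<0}+\one{M_i<0}$ zeros in $\HH$. By the argument principle,
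it suffices to show that the zeros of $\det Q_s$ in $\HH$ remain in a
compact subset of $\HH$ independent of $s$.

Otherwise there is a sequence of solutions of $Q_s(\lambda)q=0$ with
$|q|=1$, along which $s\to s_0$, $q\to q_0$, and $\lambda\in\HH$ tends to
infinity or to the imaginary axis. We omit the index of the sequence. The
real part of $q^*Q_s(\lambda)q/\lambda=0$ gives
\begin{equation}\label{eq:balance}
\Delta:=s+(1-s)\Big(D(q)+\sum_\pm\Re\gamma_\pm\,P_\pm(q)\Big)
=-\kappa\Big(T(q)+\frac{M_s(q)}{|\lambda|^2}\Big),
\end{equation}
and all terms of $\Delta$ are nonnegative. We shall use that
$|q^*Fq|\leq C_F|Fq|^2$ for any fixed real symmetric matrix $F$.

\emph{Case $|\lambda|\to\infty$.} Lemma~\ref{lem:gamma}(iii) and
\eqref{eq:balance} give
\[
|\Gamma_sq|^2+D(q)+P_+(q)+P_-(q)\leq C(1+\kappa^{-1})\Delta
\leq C|\lambda|\big(|Tq|^2+|\lambda|^{-2}\big).
\]
The equation itself gives
$|Tq|^2\leq C(|\lambda|^{-2}|\Gamma_sq|^2+|\lambda|^{-4})$. Combining the
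two, we get $|Tq|^2=O(|\lambda|^{-3})$, and then
$D(q)+P_+(q)+P_-(q)=O(|\lambda|^{-1})$. So $q_0$ contradicts
\eqref{eq:N}.

\emph{Case $\lambda\to0$.} Here $\Gamma_s$ is bounded, so $M_{s_0}q_0=0$.
This forces $s_0=0$ and $Mq_0=0$. For $s\leq1/2$ the equation gives
$|Mq|\leq C(|\lambda|+s)$. Hence, for small $s$,
\[
M_s(q)\geq\varepsilon s-C(|\lambda|^2+s^2)\geq-C|\lambda|^2 .
\]
By \eqref{eq:balance}, $\Delta\leq C\kappa\to0$. So $Dq_0=0$, contrary to
$\ker M\cap\ker D=\{0\}$.

\emph{Case $\lambda\to i\omega\neq0$.} By \eqref{eq:balance},
$\Delta\to0$. Thus $s_0=0$, $Dq_0=0$ and, by Lemma~\ref{lem:gamma}(iv),
$P_\pm q_0=0$ for each end. The equation shows that $\Gamma q$ is
bounded, so that $Q(\lambda)q=(Q-Q_s)(\lambda)q\to0$. Therefore $q_0$ is
silent, which is the last contradiction.
\end{proof}

Lemmas~\ref{lem:pencil}--\ref{lem:index} reduce the dynamical problem to
the static matrix $M$.

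\begin{theorem}\label{thm:index}
Consider a gravastar, an anti-de Sitter shell or a wormhole with
$\sigma+p\neq0$. Let $\ell\geq2$, and suppose that $\sigma\neq0$ or
$\beta>0$.
\begin{enumerate}
\item[(a)] If $\sigma\geq0$ and $\sigma+p>0$, there are exactly $\ind M$
growing modes, and their rates are real.
\item[(b)] For any signs, if $\ker M\cap\ker D=\{0\}$ and there are no
silent vectors, the number of growing modes is
$\ind M+\one{\sigma<0}+\one{\sigma+p<0}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:silent}
A silent vector of a shell solves \eqref{eq:J1}--\eqref{eq:J4} with
$\lambda=i\omega$, with $\alpha\xi=\beta(y-\xi)=0$, and with $z=k=0$ on
each end. In a core it satisfies $k_-Z(1)=z_-K(1)$, where $Z(r)$ and
$K(r)$ belong to the regular solution with $\lambda=i\omega$. Indeed,
$\gamma_\pm(\lambda_j)P_\pm q_j\to0$ on each end by
Lemma~\ref{lem:gamma}(iv). In a core, $Q(\lambda_j)q_j\to0$ then shows
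that $\gamma_-(\lambda_j)P_-q_j$ converges. So $k_-$ converges along the
sequence, and we can pass to the limit in \eqref{eq:k} and in the proof
of Lemma~\ref{lem:pencil}.
\end{remark}

\subsection{The index of the static matrix}
The equation of state enters \eqref{eq:M} only through the last term,
which vanishes on the plane $E_0=\{q\in E:y=\xi\}$ of deformations that
do not compress the fluid. We show that a negative direction can always
be found in this plane.

\begin{lemma}\label{lem:negative}
For every gravastar, every wormhole and every $\ell\geq2$, the
restriction of $M$ to $E_0$ has one positive and one negative eigenvalue.
\end{lemma}

\begin{proof}
We have $\e\in E_0$ and $M(\e)=n(g_+(0)+g_-(0))>0$. It remains to find a
negative vector. On $E_0$, condition \eqref{eq:J1} reads $[\mu(y-z)]=0$.

For a wormhole take $y=\xi=0$ and $\mu_+z_+=\mu_-z_-\neq0$. Since
$A_\pm>0$ and $h_\pm\leq\ell<L/2$,
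\begin{equation}\label{eq:wormneg}
M(q)=\sum_\pm\frac{1}{|N_\pm|}\Big(nh_\pm-\frac{nL}{2}-\nu_\pm A_\pm\Big)
|z_\pm|^2<0 .
\end{equation}

For a gravastar we write $N$, $a$, $h$ and $\theta=n/\nu_+$ for the
exterior quantities at the shell, and take
\[
y=\xi=N_-,\qquad z_-=0,\qquad z_+=z:=N_--\theta N .
\]
This vector lies in $E_0$. Using $b_-=-1/N_-$ we obtain
\[
\frac{M(q)}{n}=\frac hN\,z^2+\frac L2\Big(2\theta z+\theta^2N-\theta a-\frac1{N_-}\Big)
\leq F(N_-),
\]
where $F$ is the same expression with $-1/N_-$ replaced by $N_--2$. The
function $F$ is convex, and $0<N_-\leq1$ because $\Lambda\geq0$. So it is
enough to check its sign at $0$ and at $1$. First,
\[
F(0)=\theta^2N\Big(h-\frac L2\Big)-\frac L2(\theta a+2)<0 .
\]
For $N_-=1$ we put $\chi=3(1+N)/(L+1+3N)$, so that
\[
\theta=\frac{1-\chi}{1-\chi N},\qquad z=1-\theta N=\frac{1-N}{1-\chi N}>0 .
\]
We have $N(2\theta z+\theta^2N)=1-z^2$. Since $aN=(1-N^2)/2$, we also
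have $1-N-\theta aN=\frac12z^2(1+\chi)(1-\chi N)$. Hence
\begin{equation}\label{eq:F1}
\frac{4N}{Lz^2}\,F(1)=\frac{4h}{L}-1+\chi(1-N)-N\chi^2 .
\end{equation}
We now apply Lemma~\ref{lem:static}. If $\ell\geq4$, then $4h/L\leq4/5$
and $\chi(1-N)\leq1/7$, so \eqref{eq:F1} is negative. If $\ell=3$, then
$4h/L\leq1-\frac56(1-N)$ and $\chi\leq3/8$, with the same conclusion. If
$\ell=2$, then $4h/L\leq\frac43-(1-N)$, and \eqref{eq:F1} is at most
\[
\frac13-(1-\chi)(1-N)-N\chi^2
=-\frac{(9N-7)^2(9N+17)+112}{81\,(7+3N)^2}<0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:index}
For every gravastar, every wormhole and every $\ell\geq2$, there is a
unique value $c=c_\ell$ for which $M$ is singular. For this value the
null vectors have $y\neq\xi$. For all $c$,
\[
\ind M=1+\one{B(c-c_\ell)<0}.
\]
\end{corollary}

\begin{proof}
Since $M$ is nondegenerate on $E_0$, the $M$-orthogonal complement of
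$E_0$ is spanned by a real vector $q_1$ with $y-\xi=1$. This vector does
not depend on $c$. By \eqref{eq:M}, $M(q_1)=LB(c-c_\ell)$ for a constant
$c_\ell$.
\end{proof}

\section{Stability for gravastars}\label{sec:grav}

\subsection{Flat and de Sitter cores}
For $\sigma<0$ we still have to locate the silent vectors.

\begin{lemma}\label{lem:silent}
A gravastar with $\sigma<0$ has no silent vectors if $\beta>0$. If
$\beta=0$, it has none for $c$ outside a countable set that depends only
on $m_+$, $\Lambda$ and $\ell$.
\end{lemma}

\begin{proof}
Here $X<0$ and $A_-\leq0<A_+$. By Remark~\ref{rem:silent} and equations
\eqref{eq:J2} and \eqref{eq:J3}, a silent vector satisfies
\[
\phi=A_+y,\qquad k_-=-N_-Xy,\qquad (\omega^2-A_-)z_-=C_0y,
\]
where $C_0=A_+-A_--N_-X>A_+-A_-$. If $y=0$, then $z_-=0$ and $\xi=0$. So
we may take $y=1$. Then $\lambda=i\omega$ is a zero of the entire
function
\[
C_0K(1)-N_-X(\lambda^2+A_-)Z(1),
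\]
formed with the regular solution of the core. This function does not
involve $c$, $\alpha$ or $\beta$. It does not vanish for large real
$\lambda$, because there $K(1)/Z(1)=L/2+N_-g_->0$. So only countably many
$\omega$ can occur, and each of them determines $z_-$ and $\xi$.

Equation \eqref{eq:J4} now reads $A_+-\omega^2\xi=cL(1-\xi)$. If $\xi=1$,
it gives $\omega^2=A_+$ and hence $z_->1$, whereas \eqref{eq:J1} gives
$z_-=1-\mu_+/\mu_-<1$. Therefore $\xi\neq y$. This is impossible if
$\beta>0$, and if $\beta=0$ it shows that $\omega$ determines $c$.
\end{proof}

\begin{theorem}\label{thm:grav}
Consider a gravastar with any $0<m_+<1/2$ and $0\leq\Lambda<3$, and let
$\ell\geq2$.
\begin{enumerate}
\item[(a)] If $\sigma>0$, or if $\sigma=0$ and $\beta>0$, there is
exactly one growing mode for $c\geq c_\ell$ and there are exactly two for
$c<c_\ell$. Their rates are real.
\item[(b)] If $\sigma<0$, there are exactly two growing modes for
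$c\geq c_\ell$ and exactly three for $c<c_\ell$, provided that $\beta>0$
or that $c$ lies outside a countable set depending only on $m_+$ and
$\Lambda$.
\item[(c)] If $\sigma=\beta=0$ and $c$ is different from
\[
c_\ell^*=\frac{n+m_+}{2(1-2m_+)},
\]
the number of growing modes is $\one{c<c_\ell}+\one{c>c_\ell^*}$, and
their rates are real.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $B>0$. Part (a) follows from Theorem~\ref{thm:index}(a) and
Corollary~\ref{cor:index}. For (b), the corollary gives
$\ker M\cap\ker D=\{0\}$ if $\beta>0$ or $c\neq c_\ell$. We apply
Theorem~\ref{thm:index}(b) and Lemma~\ref{lem:silent}, and take the union
over $\ell$ of the excluded values.

In case (c) we have $X=0$, so that $\e_y=(0,0,1,0)$ belongs to $E$, and
it is annihilated by $T$, $D$ and $P_\pm$. With $m=m_+$ and $N=N_\pm$ we
have $a_+=m/N$, $a_-=-2m/N$ and $B=3m/N$. Hence
\[
M(\e_y)=cLB-[\mu A]=LB(c-c_\ell^*)\neq0 .
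\]
We eliminate $y$ by taking a Schur complement. Up to a nonzero constant,
$\det Q$ is then the determinant of a pencil of the form
\eqref{eq:pencil} on $\{q\in E:y=0\}$. This pencil has $T\geq0$ and
$P_++P_->0$, and its static matrix has index $\ind M-\one{c<c_\ell^*}$.
Lemma~\ref{lem:definite} and Corollary~\ref{cor:index} give the result.
\end{proof}

\begin{remark}
A shell with flat interior has $\sigma>0$, so part (a) proves the
instability of {\rm\cite{PSP}} for all parameters. In case (c) the
negative direction of Lemma~\ref{lem:negative} is still present. For
$c<c_\ell^*$ one negative direction produces no growth, because $\e_y$
has neither inertia nor damping. By part (a), any positive surface
density or bulk viscosity makes the shell unstable.
\end{remark}

\subsection{Anti-de Sitter cores}
The hypothesis $\Lambda\geq0$ cannot be dropped. In the following example
the shell lies at the photon sphere and satisfies $\sigma>|p|$.

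\begin{theorem}\label{thm:ads}
Let $m_+=1/3$, $\Lambda=-7/3$ and $c\geq9/10$. Then there are no growing
modes for any $\ell\geq2$ and any $\alpha,\beta\geq0$.
\end{theorem}

\begin{proof}
Here $N:=N_+=a_+=1/\sqrt3$, $N_-=4/3$, $\sigma>0$ and $B=3/4$. By
Theorem~\ref{thm:index}(a) it suffices to show that $M(q)\geq0$ for real
$q$. Let $\theta=n/\nu_+$ and $\epsilon=1-\theta=2/L\leq1/3$. Define $v$
and $w$ by $y-z_-=N_-v$ and $y-z_+=\theta N(v+w)$. Then $B(y-\xi)=nw$,
and \eqref{eq:M} becomes
\begin{align*}
\frac{M(q)}{nL}={}&\frac{4cn}{3}\,w^2+\frac{g_+(0)z_+^2+g_-(0)z_-^2}{L}
+z_+(\theta w-\epsilon v)\\
&+\frac{23}{24}\,v^2-\theta Nv(v+w)-\frac{\theta\epsilon N}{2}(v+w)^2 .
\end{align*}
By Lemma~\ref{lem:static}, $g_+(0)\geq\ell N>1$. So the terms containing
$z_\pm$ are bounded below by
$-\frac L4(\theta w-\epsilon v)^2\geq-n\theta w^2-\epsilon v^2$. Moreover
\[
n\Big(\frac{4c}{3}-\theta\Big)\geq\frac n5+\theta\geq\frac{16}{15},\qquad
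\theta N+\epsilon\leq\frac{2N+1}{3},\qquad
\frac{\theta\epsilon N}{2}\leq\frac N9 .
\]
It follows that $M(q)/(nL)\geq w^2+0.17\,v^2-0.71\,|vw|\geq0$.
\end{proof}

\subsection{Comparison with numerical results}
The computations of \cite{MP} give an independent test of the pencil,
which is not used in the proofs. Take $\sigma=0$, $m_+=2/5$ and $\ell=2$.
The static solutions are elementary, and they give
$N_+g_+(0)\approx1.00880$ and $N_-g_-(0)\approx1.56689$. Solving
$\det M=0$ yields $c_2\approx0.4603$. This is the threshold obtained by a
search for modes in \cite[Table I]{MP}.

The value $c_\ell^*$ coincides with the upper end of the window derived
in \cite[Eq.~(8)]{MP} by neglecting the coupling to radiation.
Theorem~\ref{thm:grav}(c) shows that this end is exact for the coupled
problem. It also shows that, for $c\neq c_\ell^*$, the model has no
growing mode with nonzero oscillation frequency. So the oscillatory
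instability reported in \cite{PBCCN} for $c\gtrsim0.84$ does not occur
for the equations considered here.

\section{Stability for wormholes}\label{sec:worm}

For a wormhole both the stiffness and the inertia have a negative
direction. In the eikonal approximation the two signs cancel and the
shell oscillates \cite{YBP}. In Theorem~\ref{thm:index}(b) the two
indices add, because an oscillation of negative energy grows when it
radiates.

\begin{theorem}\label{thm:worm}
Consider a wormhole with any masses $0<m_\pm<1/2$, and let $\ell\geq2$.
\begin{enumerate}
\item[(a)] If $\sigma+p\neq0$, and if $\beta>0$ or $c\neq c_\ell$, the
number of growing modes is
\[
2+\one{\sigma+p<0}+\one{(\sigma+p)(c-c_\ell)<0}.
\]
\item[(b)] If $m_+=m_-$, there are two growing modes, counted with
multiplicity, whose rates do not depend on $c$, $\alpha$ or $\beta$. This
holds for all values of these parameters, and also when $\sigma+p=0$.
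\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:silent}, a silent vector would have $z_\pm=k_\pm=0$
and $\alpha\xi=0$. Since $X>0$, equation \eqref{eq:J3} gives $y=0$, and
then \eqref{eq:J1} gives $\xi=0$. So there are no silent vectors, and (a)
follows from Theorem~\ref{thm:index}(b) and Corollary~\ref{cor:index}.

For equal masses, $N$ and $\mu$ change sign across the shell, while
$\nu$, $A$ and $g$ do not. We look for solutions with $y=\xi=\phi=0$ and
$z_-=-z_+$. Equations \eqref{eq:J1}, \eqref{eq:J3} and \eqref{eq:J4} hold
identically, whatever the value of $B$. Both equations \eqref{eq:J2}
reduce to
\begin{equation}\label{eq:odd}
-\mu_+\lambda^2+n\lambda\gamma_+(\lambda)
+\frac{1}{N_+}\Big(nh_+-\frac{nL}{2}-\nu_+A_+\Big)=0 .
\end{equation}
This is a scalar pencil of the form \eqref{eq:pencil}, with $P_+=n$ and
$D=P_-=0$. Its inertia is negative, and so is its static term, as in
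\eqref{eq:wormneg}. It has no silent vectors because $P_+>0$. By
Lemma~\ref{lem:index}, equation \eqref{eq:odd} has exactly two roots in
$\HH$.
\end{proof}

\begin{remark}
Part (b) applies to every wormhole in the radially stable regions of
{\rm\cite{PV}}. Its modes leave the induced metric and the fluid
unperturbed, which explains why no equation of state can remove them.
They solve the Einstein equations outside a wall with Dirichlet boundary
conditions. An instability of this boundary value problem was found in
{\rm\cite{AKMS}} for walls in Minkowski, de Sitter and anti-de Sitter
space. Equation \eqref{eq:odd} establishes it in the Schwarzschild
exterior for every radius of the wall and every $\ell\geq2$.
\end{remark}

\end{document}
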